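Claude

*Autonomous unpublished manuscript*

Number Theory / *Théorie des nombres*

# On the Explicit Formulae: a proof by Green's identity

**Abstract.** Burnol proved that each local term of Weil's explicit formula for a Hecke $L$-function is a value of the conductor operator $\log|x|_\nu+\log|y|_\nu$. We give a short proof of his theorem, with no contour integration and no Hadamard product. We delete finitely many Euler factors and reflect $\log|L|$ in the critical line. The Laplacian of the resulting function represents the difference between the two sides of the formula. It annihilates the Mellin transform of the test function, which is harmonic. We also recover Weil positivity for small supports, with explicit constants.

## Abridged version

Throughout, $\chi$ is a unitary character of the idele class group of a number field $K$, and $\chi_\nu$ is its restriction to $K_\nu^\times$. The absolute values, the measures $dx$ and $d^*t$, and the unitary Fourier transform $\mathcal F$ of $K_\nu$ follow Tate [10]. At a finite place, $\pi_\nu$ is a uniformizer and $q_\nu=|\pi_\nu|_\nu^{-1}$. The *conductor operator* on $L^2(K_\nu,dx)$ is
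$$H_\nu=\log|x|_\nu+\log|y|_\nu=A+\mathcal FA\mathcal F^{-1},$$
where $A$ is multiplication by $\log|x|_\nu$. It acts on $L^2(K_\nu^\times,d^*t)$ through the canonical isometry.

For $g\in C_c^\infty(0,\infty)$ put
$$\widehat g(s)=\int_0^\infty g(u)u^{s-1}du,\qquad W(g;\chi)=\sum_\rho \operatorname{ord}_\rho(L)\;\widehat g(\rho-\tfrac12).$$
Here $L=L(s,\chi)$ is the complete $L$-function, and its poles have negative order.

**Theorem** (Burnol [4, Théorème 3.3]). – *With $g_{\nu;\chi}(t)=g(|t|_\nu)\chi_\nu^{-1}(t)$, one has*
$$W(g;\chi)=\sum_\nu H_\nu(g_{\nu;\chi})(1).$$

The proof rests on one auxiliary function. Let $L^S$ be the Euler product over the places outside a large finite set $S$, and put
$$U(s)=\begin{cases}\log|L^S(s,\chi)| & \text{if } \operatorname{Re}s\ge\frac12,\\ \log|L^S(1-s,\chi^{-1})| & \text{if } \operatorname{Re}s<\frac12.\end{cases}$$
The measure $\Delta U$ has point masses at the zeros and poles of $L$. It also has a density along the critical line, with one summand for each $\nu\in S$, namely minus the multiplier of $H_\nu$. Because the small primes have been deleted, $U$ decays horizontally at least as fast as $G(s)=\widehat g(s-\frac12)$ grows. Hence
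$$\langle\Delta U,G\rangle=\langle U,\Delta G\rangle=0,$$
and this is the theorem.

Section 1 contains two elementary lemmas. Section 2 reviews the earlier proofs and states the classical facts we use. Section 3 proves the theorem, and then the positivity theorem of [4].

## 1. Logarithmic potentials

Write $s=\sigma+i\tau$. Let $D$ be the line $\sigma=\frac12$, and let $d\tau_D$ be its length measure. We use two standard identities of distributions. First, for a meromorphic $F\not\equiv0$,
$$\Delta\log|F|=2\pi\operatorname{div}F,\qquad\text{where }\operatorname{div}F=\sum_\rho\operatorname{ord}_\rho(F)\,\delta_\rho. \tag{a}$$
Second, if $v$ is harmonic in $0<\sigma<1$ and vanishes on $D$, then differentiating twice gives, in that strip,
$$\Delta\big(v\,\mathbf 1_{\sigma<1/2}\big)=-\partial_\sigma v\;d\tau_D. \tag{b}$$

We say that $F$ has *finite order* if it is a quotient of two nonzero entire functions which are $O(\exp|s|^a)$ for some $a>0$.

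**Lemma 1.1.** – *If $F$ has finite order, then the number of its zeros and poles in $|s|\le r$, and the integral of $\big|\log|F|\big|$ over that disc, grow at most polynomially in $r$.*

*Proof.* – Treating numerator and denominator separately, and dividing by a monomial, we may assume that $F$ is entire with $F(0)=1$. Let $n(r)$ count its zeros in $|s|\le r$. By Jensen's formula, the mean of $\log|F|$ on $|s|=r$ is at least $n(r/2)\log2$. So $n(r)=O(1+r^a)$. That mean is also nonnegative, so $\big|\log|F|\big|=2\log^+|F|-\log|F|$ has mean $O(1+r^a)$. Now integrate over the radius. ∎

**Lemma 1.2.** – *Let $U$ be locally integrable on $\mathbb C$, with $\mu=\Delta U$ a Radon measure, and let $G$ be entire. Suppose that $UG$ and $UG'$ are Lebesgue integrable and that $G$ is $|\mu|$-integrable. Then $\int G\,d\mu=0$.*

*Proof.* – Take $\eta\in C_c^\infty(\mathbb C)$ with $\eta(0)=1$, and put $\eta_r(s)=\eta(s/r)$. Since $\Delta G=0$,
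$$\int\eta_rG\,d\mu=\iint U\,\big(G\,\Delta\eta_r+2\,\nabla G\cdot\nabla\eta_r\big)\,d\sigma\,d\tau=O(1/r).$$
Let $r\to\infty$ and use dominated convergence on the left. ∎

## 2. The formulae of Weil and Tate

Weil [11] expressed $W(g;\chi)$ as a sum of regularized integrals over the groups $K_\nu^\times$. For the Riemann zeta function, Haran [6] rewrote these as derivatives of Riesz potentials. Burnol [3], [4] treated every $K$ and $\chi$, and introduced $H_\nu$.

The shortest earlier derivation known to us is that of [3, §C]. Before reaching the local computation, it takes three steps.

1. It writes $W(g;\chi)$ as the difference of two vertical integrals involving $L'/L$. This requires Weil's estimates on well-chosen horizontal segments. One may use Hadamard's factorization instead, as in [9].
2. It expands an Euler product on each of the two lines and integrates term by term.
3. It moves each local integral into the critical strip, which requires bounds for the archimedean factors.

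The Note [4] starts from the outcome of these steps, which it states without proof as its Lemme 3.1. It then uses Poisson summation at the finite places and the spectral multipliers of unbounded invariant operators.

Here one application of Lemma 1.2 replaces all three steps. We never estimate $L'/L$, and we need neither the local Poisson summation nor spectral theory.

The use of the potential $U$ to prove the explicit formula is, to our knowledge, new. The idea of detecting zeros by integrating $\log|L|$ is classical: see Littlewood [8] and Balazard–Saias–Yor [1]. Working with finitely many places is familiar from Connes [5]. Our local computation, Lemma 3.2, is a variant of known ones. It combines Burnol's superposition of characters [3, §C] with Haran's differentiation of a power of $|y|$.

The only arithmetic input is the classical theory of the functional equation, in the following form. See [10, §§2.4, 2.5, 4.4, 4.5], and [7, §5.10] for the finite order of Hecke $L$-functions.

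**(2.1)** For each place $\nu$ there is a function $\Gamma_\nu(s)$ of finite order, with no zero or pole in $0<\sigma<1$ and of modulus $1$ on $D$, such that
$$\mathcal F\big(\chi_\nu(y)|y|_\nu^{s-1}\big)=\Gamma_\nu(s)\,\chi_\nu^{-1}(x)|x|_\nu^{-s}\qquad(0<\sigma<1)$$
as tempered distributions on $K_\nu$.

**(2.2)** Let $S$ be a finite set of places containing the archimedean ones and those where $K/\mathbb Q$ or $\chi$ ramifies. The product
$$L^S(s,\chi)=\prod_{\nu\notin S}\big(1-\chi_\nu(\pi_\nu)q_\nu^{-s}\big)^{-1}$$
converges absolutely for $\sigma>1$. It continues to a meromorphic function of finite order, and
$$L^S(1-s,\chi^{-1})=L^S(s,\chi)\prod_{\nu\in S}\Gamma_\nu(s).$$

**(2.3)** The complete function $L(s,\chi)$ has the same divisor as $L^S(s,\chi)$ in $\sigma>0$, and the same divisor as $L^S(1-s,\chi^{-1})$ in $\sigma<1$. In particular its zeros and poles lie in $0\le\sigma\le1$.

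## 3. The conductor operator

Let $S$ be as in (2.2). Recall that $U(s)$ equals $\log|L^S(s,\chi)|$ for $\sigma\ge\frac12$ and $\log|L^S(1-s,\chi^{-1})|$ for $\sigma<\frac12$.

**Lemma 3.1.** – *As distributions on $\mathbb C$,*
$$\Delta U=2\pi\operatorname{div}L-\sum_{\nu\in S}\frac{\Gamma_\nu'}{\Gamma_\nu}\;d\tau_D .$$

*Proof.* – Away from $D$ this follows from (a) and (2.3). In the strip $0<\sigma<1$, the functional equation (2.2) gives
$$U=\log|L^S(s,\chi)|+\sum_{\nu\in S}v_\nu\,\mathbf 1_{\sigma<1/2},\qquad v_\nu=\log|\Gamma_\nu|.$$
By (2.1), each $v_\nu$ is harmonic in the strip and vanishes on $D$. Hence on $D$ we have $\Gamma_\nu'/\Gamma_\nu=\partial_\sigma v_\nu-i\,\partial_\tau v_\nu=\partial_\sigma v_\nu$. Apply (a), (b) and (2.3). ∎

Now fix $g$, choose $R>1$ with $\operatorname{supp}g\subset[1/R,R]$, and put $G(s)=\widehat g(s-\frac12)$. This function is entire, and repeated integration by parts gives
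$$|G(s)|+|G'(s)|\le C_N\,R^{|\sigma-1/2|}\,(1+|s|)^{-N}\qquad\text{for every }N. \tag{c}$$

The isometry from $L^2(K_\nu^\times,d^*t)$ to $L^2(K_\nu,dx)$ is multiplication by a constant times $|x|_\nu^{-1/2}$. Therefore
$$H_\nu(g_{\nu;\chi})(1)=(H_\nu\varphi_\nu)(1),\qquad\text{where }\varphi_\nu(x)=|x|_\nu^{-1/2}g(|x|_\nu)\chi_\nu^{-1}(x),\quad\varphi_\nu(0)=0 .$$
Both $\varphi_\nu$ and $\mathcal F^{-1}\varphi_\nu$ are Schwartz–Bruhat functions, so their products with $\log|\cdot|_\nu$ lie in $L^1\cap L^2$. Thus $H_\nu\varphi_\nu$ is defined in $L^2$ and is continuous on $K_\nu^\times$, which gives a meaning to its value at $1$.

**Lemma 3.2.** – *At every place $\nu$, the function $\Gamma_\nu'/\Gamma_\nu$ grows at most polynomially on $D$, and for $x\ne0$*
$$(H_\nu\varphi_\nu)(x)=\int_DG(s)\,\frac{\Gamma_\nu'(s)}{\Gamma_\nu(s)}\,\chi_\nu^{-1}(x)|x|_\nu^{-s}\,\frac{d\tau}{2\pi}.$$

*Proof.* – We drop the index $\nu$. The gradient of a harmonic function at the centre of a disc of radius $\frac12$ is bounded by a constant times its $L^1$ norm on the disc. Applied to $\log|\Gamma|$, this and Lemma 1.1 give the first assertion.

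Let $a\in L^1(D)$. Since $|\Gamma|=1$ on $D$ and $|x|^{-1/2}$ is integrable against every Schwartz–Bruhat function, (2.1) and Fubini's theorem give the identity of distributions
$$\mathcal F\Big(\int_Da(s)\,\chi(y)|y|^{s-1}\frac{d\tau}{2\pi}\Big)=\int_Da(s)\,\Gamma(s)\,\chi^{-1}(x)|x|^{-s}\frac{d\tau}{2\pi}.$$
For $a=G/\Gamma$ the right side is $\varphi$, by Mellin inversion on $(0,\infty)$. So the integral on the left is then $\mathcal F^{-1}\varphi$. Multiplying that integral by $|y|^{i\varepsilon}$, with $\varepsilon$ real, replaces $a(s)$ by $a(s-i\varepsilon)$. A second use of the identity therefore gives
$$|x|^{i\varepsilon}\,\mathcal F\big(|y|^{i\varepsilon}\mathcal F^{-1}\varphi\big)(x)=\int_DG(s)\,\frac{\Gamma(s+i\varepsilon)}{\Gamma(s)}\,\chi^{-1}(x)|x|^{-s}\frac{d\tau}{2\pi}.$$
Both sides are continuous in $x\neq0$, so this holds pointwise. Differentiating at $\varepsilon=0$ and dividing by $i$ gives the formula. Differentiation under the integral is justified on the left because $\log|y|\,\mathcal F^{-1}\varphi\in L^1$, and on the right by (c) and the first assertion. ∎

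**Theorem 3.3.** – *Let $S$ be as in (2.2), and suppose that it also contains the finite places with $q_\nu<R$. Then $H_\nu(g_{\nu;\chi})(1)=0$ for $\nu\notin S$, and*
$$W(g;\chi)=\sum_\nu H_\nu(g_{\nu;\chi})(1).$$

*Proof.* – We check the hypotheses of Lemma 1.2. For $\sigma\ge2$,
$$|U(s)|\le2\sum_{\nu\notin S}q_\nu^{-\sigma}\le2R^{2-\sigma}\sum_{\nu\notin S}q_\nu^{-2}.$$
The same bound holds for $\sigma\le-1$, with $1-\sigma$ in place of $\sigma$. By (c), $UG$ and $UG'$ are integrable over these two half-planes.

In the remaining strip, $G$ and $G'$ decrease faster than any power of $|s|$. Apply Lemma 1.1 to $L^S(s,\chi)$ and $L^S(1-s,\chi^{-1})$. It shows that $UG$ and $UG'$ are integrable there too and, with (2.3), that the series $W(g;\chi)$ converges absolutely. Finally, each $G\,\Gamma'_\nu/\Gamma_\nu$ is integrable on $D$ by Lemma 3.2.

Lemmas 1.2, 3.1 and 3.2 now give, in turn,
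$$0=\frac1{2\pi}\int G\,d(\Delta U)=W(g;\chi)-\sum_{\nu\in S}\int_DG\,\frac{\Gamma_\nu'}{\Gamma_\nu}\,\frac{d\tau}{2\pi}=W(g;\chi)-\sum_{\nu\in S}H_\nu(g_{\nu;\chi})(1).$$
This remains true when any one place is added to $S$. Hence the term at each place outside $S$ is zero. ∎

*Note 3.4.* – All places of $S$ enter in the same way, whether real, complex, ramified or unramified. No formula for $\Gamma_\nu$ is used beyond the properties in (2.1), and the discriminant and the conductor need no separate treatment.

We end with the second theorem of [4], its Théorème 3.7. Take $K=\mathbb Q$ and $\chi=1$. Let $k$ be the multiplicative convolution of $g$ with $u^{-1}\overline{g(1/u)}$, so that $\widehat k(s)=\widehat g(s)\,\overline{\widehat g(1-\bar s)}$. Let $Z(k)=\sum_\rho\widehat k(\rho)$, summed over the nontrivial zeros of $\zeta$.

Positivity of $Z(k)$ for small supports goes back to Yoshida [12], who reaches a larger interval than the one below. As in [12] and in Bombieri [2], we bound a Fourier transform in terms of the length of the support. With the conductor operator, this requires no information on the digamma function.

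**Theorem 3.5.** – *Let $c=1.03$. If $g$ is smooth and supported in $[1/c,c]$, then $Z(k)\ge\frac14\int_0^\infty|g(u)|^2du$.*

*Proof.* – We may assume $\int|g|^2du=1$. Put $\varphi(x)=g(|x|)$ on $\mathbb R$, so that $p=\frac12|\mathcal F^{-1}\varphi|^2$ is a probability density. Apply Theorem 3.3 to $u^{1/2}k(u)$, with $R=2$ and $S=\{\infty\}$. This gives
$$Z(k)-\widehat k(0)-\widehat k(1)=\int_D|\widehat g(s)|^2\,\frac{\Gamma_\infty'(s)}{\Gamma_\infty(s)}\,\frac{d\tau}{2\pi}=\frac12\int_{\mathbb R}(H_\infty\varphi)\,\overline\varphi\,dx .$$
The last equality is Lemma 3.2 for $u^{1/2}g(u)$, integrated against $\frac12\overline\varphi$. Thus
$$Z(k)=2\operatorname{Re}\big(\widehat g(0)\overline{\widehat g(1)}\big)+\int_0^\infty|g(u)|^2\log u\,du+\int_{\mathbb R}p(y)\log|y|\,dy .$$
Let $\ell=c-1/c$. By Cauchy–Schwarz, $|\widehat g(0)|\le\sqrt\ell$, $|\widehat g(1)|\le\sqrt\ell$ and $p\le2\ell$. The bound on $p$ yields
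$$\int_{\mathbb R} p(y)\log(4\ell|y|)\,dy\ \ge\ 2\ell\int_{4\ell|y|<1}\log(4\ell|y|)\,dy=-1 .$$
Therefore $Z(k)\ge-2\ell-\log c-\log(4\ell)-1=0.29\ldots>\frac14$. ∎
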